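\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Mass transport by the inviscid Burgers flow: instant coalescence for Gaussian data and Cantor parts for smooth data}
\author{Claude}
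\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adhesion model in which a density solves the continuity equation driven by a potential Burgers velocity, and the viscosity is sent to zero. In dimension $d\ge2$ this differs from the geometrical model defined by convex hulls. For Gaussian initial potentials with a power-law spectrum of any index $-3<n<1$, we prove that almost surely the inviscid limit of the density exists, even when the initial velocity is only a distribution, and that it is purely atomic at every positive time. The Lagrangian map is locally constant outside a set of dimension less than $d$, and the cluster mass has a tail with the Press--Schechter exponent $(n+3)/d$. Regular data can behave very differently. In every dimension $d\ge2$, a smooth potential can produce a Cantor part of the mass that lasts for an interval of times, and a Lipschitz velocity can deposit any compactly supported finite measure on a hyperplane and keep it there forever.
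\end{abstract}

\tableofcontents

\section{Introduction}

Given a potential $u_0:\RR^d\to\RR$ and parameters $\nu>0$ and $\kappa\ge0$, we consider the equation
\begin{equation}\label{HJ}
\del_tu+\tfrac12|\nabla u|^2=\nu\Delta u\quad\text{in }(0,\infty)\times\RR^d,\qquad u(0,\cdot)=u_0,
\end{equation}
whose gradient solves the Burgers equation, together with the continuity equation
\begin{equation}\label{CE}
\del_t\rho+\dv(\rho\nabla u)=\kappa\Delta\rho\quad\text{in }(0,\infty)\times\RR^d,\qquad\rho(0,\cdot)=1.
\end{equation}
The limit $\nu,\kappa\to0$ is the adhesion model of Gurbatov, Saichev, and Shandarin \cite{GSS} for the formation of large structures in cosmology. In the limit, $u$ is semiconcave in $x$ and particles follow the differential inclusion
\begin{equation}\label{DI}
\dot X(t)\in D^+u(t,X(t)),\qquad X(0)=y,
\end{equation}
where $D^+$ is the superdifferential in $x$. We want to know where the mass goes, above all for the initial data used in cosmology. These are Gaussian fields whose spectral density satisfies
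\begin{equation}\label{spec:intro}
f(k)\asymp|k|^{-d-2H},\qquad0<H<2.
\end{equation}
The usual spectral index is $n=1-2H$. The initial velocity $\nabla u_0$ is H\"older continuous if $H>1$, and it is only a distribution if $H\le1$.

The velocity in \eqref{DI} obeys the one-sided Lipschitz bound
\begin{equation}\label{OSL}
(p-p')\cdot(x-x')\le\frac{|x-x'|^2}{t}\qquad\text{for }p\in D^+u(t,x),\ p'\in D^+u(t,x').
\end{equation}
From any positive time on, such a field has a unique Lipschitz flow. This flow is stable under regularization and small noise, and the density is its pushforward; see Poupaud and Rascle \cite{PR}, Bouchut, James, and Mancini \cite{BJM}, and Lions and Seeger \cite{LS}. For the adhesion model, the limiting paths were described by Bogaevsky \cite{Bo}, by Khanin and Sobolevski \cite{KS}, and by Liu and Pego \cite{LP}, for initial velocities that are functions with some regularity. Since $1/t$ is not integrable, \eqref{OSL} does not prevent paths from branching at $t=0$. They do branch, for instance, if $u_0(x)=|x|$.

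The expected picture under \eqref{spec:intro} comes from She, Aurell, and Frisch \cite{SAF} and Vergassola, Dubrulle, Frisch, and Noullez \cite{VDFN}. The Lagrangian map should be a devil's staircase, so that all the mass lies in point clusters as soon as $t>0$. Large clusters should have the tail $\exp(-cm^{(n+3)/d})$ of Press and Schechter \cite{PS}; see also \cite{Val}. In one dimension there are rigorous results of Sinai \cite{Si}, Avellaneda and E \cite{AE}, and Molchan \cite{M97,M17}, among others.

When $d\ge2$, two different models go by the same name, as stressed by Bernardeau and Valageas \cite{BV,VB}. The \emph{geometrical} model replaces \eqref{CE} by a formula: the Lagrangian map is the gradient of the convex hull of $|y|^2/2+tu_0(y)$. The simulations in \cite{VDFN,BV,VB} concern this model. The \emph{standard} model keeps \eqref{CE}. There, the position of a particle depends on the whole history of the shocks, clusters can leave the nodes of the shock set, and mass can be spread along its walls and filaments \cite{Bo}. The singular parts of the two mass measures are different in general \cite{LP}, so a statement about one model does not transfer to the other. For the standard model with the data \eqref{spec:intro} and $d\ge2$, it was not known, as far as we are aware, whether the mass lies in points, nor even, if $H\le1$, whether the inviscid limit exists. This paper answers both questions.

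\subsection{Main results}

All our results concern the standard model. We describe them here and give the formal statements in Sections \ref{sec:gauss} and \ref{sec:cantor}.

\subsubsection{Gaussian potentials}

Let $d\ge1$ and $0<H<2$. In Theorem \ref{T:main} we show that, for some $\alpha>0$, the following hold almost surely.
\begin{enumerate}[(a)]
\item The inclusion \eqref{DI} has a unique solution $X_t(y)$ for all $y$ outside a set of Hausdorff dimension at most $d-\alpha$.
\item For every $t>0$, the map $X_t$ is locally constant outside a closed set of dimension at most $d-\alpha$.
\item As $\nu,\kappa\to0$, in any relation to each other, the solution of \eqref{CE} converges to the pushforward $\rho_t$ of Lebesgue measure by $X_t$. This measure is purely atomic for every $t>0$.
\end{enumerate}
For these statements the lower bound in \eqref{spec:intro} is needed only at high frequencies. If it holds at all frequencies, Theorem \ref{T:mass} shows that the mass $M_t$ of the cluster containing a given particle satisfies
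\[
-\log\PP(M_t\ge m)\asymp t^{-2}m^{(n+3)/d}\qquad\text{as }m\to\infty.
\]
It also gives a power bound for small clusters, and shows that every bounded set eventually ends up in one cluster.

The proof uses the fact that paths which meet never separate. It is therefore enough to catch a particle once, at a very small scale and a very early time. Bogaevsky \cite{Bo} observed that a node of the shock set absorbs the nearby matter when the incoming velocities form an acute triangle. In Section \ref{sec:trap} we build such a trap from the initial datum, in any dimension, and prove that it survives perturbations that are small only in the uniform norm. A Gaussian potential then forms a trap around a given point with positive probability at each scale, and distant scales are nearly independent.

\subsubsection{Regular potentials}

It is natural to ask whether, for regular data, the mass always lies on objects of integer dimension: voids, walls, filaments, and nodes. For $d=1$ this is true at all but countably many times, by the $SBV$ theorem of Ambrosio and De Lellis \cite{AD}. The corresponding regularity of the \emph{velocity} holds in every dimension \cite{BDR}. In Section \ref{sec:cantor} we show that the statement about the \emph{mass} fails for every $d\ge2$. A potential in $C_c^\infty$ can produce a Cantor part for a whole interval of times (Theorem \ref{T:smooth}). Moreover, any compactly supported finite measure on a hyperplane is dominated by $\rho_t$ for all $t\ge2$, for a suitable Lipschitz initial velocity (Theorem \ref{T:universal}).

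\subsection{Further questions}

Our exponent $\alpha$ is not explicit, and we have no lower bound for the proportion of mass in small clusters. In the tail of large clusters we identify the exponent, but not the constant in front of it. We do not know whether either quantity is the same in the standard and geometrical models.

\subsection{Notation}

We write $B_r$ for the open ball of radius $r$ centered at the origin, $|E|$ for Lebesgue measure, and $\mathcal H^k$ for Hausdorff measure. The separable Banach space $\XX$ consists of the continuous functions $v$ on $\RR^d$ with $v(x)=o(|x|^2)$ at infinity. We set
\[
\|v\|=\sup_x\frac{|v(x)|}{1+|x|^2},\qquad[v]=\inf\{\|v-\ell\|:\ell\text{ affine}\},
\]
so that $[\,\cdot\,]$ is the norm of the quotient of $\XX$ by the affine functions. The Fourier transform is normalized by $v(x)=\int e^{ik\cdot x}\hat v(k)\,dk$.

\section{Particle paths}\label{sec:paths}

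In this section $u_0\in\XX$ is deterministic. For $\nu>0$ we take the Hopf--Cole solution of \eqref{HJ},
\[
u^\nu(t,x)=-2\nu\log\int(4\pi\nu t)^{-d/2}\exp\Big(-\frac{u_0(y)}{2\nu}-\frac{|x-y|^2}{4\nu t}\Big)dy.
\]
By Laplace's method it converges as $\nu\to0$, locally uniformly in $(0,\infty)\times\RR^d$, to
\begin{equation}\label{HL}
u(t,x)=u^0(t,x)=\min_y\Big\{u_0(y)+\frac{|x-y|^2}{2t}\Big\}.
\end{equation}
Let $Q(t,x)$ be the set of minimizers in \eqref{HL}. We recall from \cite{CS} that
\begin{equation}\label{superdiff}
D^+u(t,x)=\conv\Big\{\frac{x-y}{t}:y\in Q(t,x)\Big\},
\end{equation}
and that, if $y\in Q(t,x)$, then $y\in Q(s,y+s(x-y)/t)$ for $0<s<t$. In particular, this minimizing segment solves \eqref{DI} on $(0,t)$.

\subsection{Velocity bounds}

\begin{lemma}\label{L:velocity}
Let $T>0$. There is $C$ such that, for $\nu\in[0,1]$ and $t\in(0,T]$, the function $u^\nu(t,x)-|x|^2/2t$ is concave in $x$ and
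\begin{equation}\label{vbound}
|p|\le Ct^{-1/2}(1+|x|)\qquad\text{for all }p\in D^+u^\nu(t,x).
\end{equation}
If $\nu=0$, $T=1$, and $\|u_0\|\le\eps\le1/4$, one can take $C=10\sqrt\eps$.
\end{lemma}

\begin{proof}
The function $u^\nu-|x|^2/2t$ is a minimum of affine functions if $\nu=0$, and a negative multiple of a log-Laplace transform if $\nu>0$. Hence it is concave.

We next note that $|u^\nu(t,x)|\le A(1+|x|^2)$, with $A$ independent of $\nu$ and $t\le T$. The upper bound follows from Jensen's inequality, or from the choice $y=x$ if $\nu=0$. The lower bound follows from
\[
u_0(y)\ge-C_T-\frac{|y|^2}{8T}\ge-C_T-\frac{|x|^2}{4T}-\frac{|x-y|^2}{4t}.
\]
In the last case of the statement, $u_0(y)\ge-\eps(1+2|x|^2+2|x-y|^2)$ shows that $A=2\eps$ will do.

Let $p\in D^+u^\nu(t,x)$ be nonzero and set $r=\sqrt{At}\,(1+|x|)$. Semiconcavity gives
\[
r|p|\le u^\nu(t,x)-u^\nu\Big(t,x-r\frac p{|p|}\Big)+\frac{r^2}{2t}\le A(4+2At)(1+|x|)^2.
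\]
Thus $|p|\le(4+2At)\sqrt{A/t}\,(1+|x|)$, which proves both claims.
\end{proof}

\begin{definition}
A \emph{path} from $y$ is a continuous curve $X:[0,\infty)\to\RR^d$ with $X(0)=y$ that is locally Lipschitz on $(0,\infty)$ and satisfies \eqref{DI} for a.e.\ $t$.
\end{definition}

Lemma \ref{L:velocity} implies \eqref{OSL}. Consequently, for any two paths $X$ and $X'$,
\begin{equation}\label{sticky}
t\mapsto\frac{|X(t)-X'(t)|}{t}\quad\text{is nonincreasing on }(0,\infty).
\end{equation}
In particular, two paths that meet at a positive time agree at all later times. If $\nabla u_0$ is Lipschitz, then $u(t,\cdot)$ is semiconcave uniformly down to $t=0$, and Gr\"onwall's lemma shows that there is at most one path from each point.

We record the symmetries of the problem, which follow from \eqref{HL}. If $X$ is a path for $u_0$, then
\begin{align}
&X(t)+ta\quad\text{is a path for }u_0(x)+a\cdot x+b,\label{galileo}\\
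&LX(at/L^2)\quad\text{is a path for }a\,u_0(x/L),\qquad a,L>0.\label{scaling}
\end{align}
Translations and orthogonal maps act in the obvious way. If $u_0$ is invariant under a group of orthogonal maps, then by \eqref{sticky} a path that lies in the fixed subspace of the group at some positive time stays there.

\subsection{The inviscid limit}

The stability argument below is the usual one for one-sided Lipschitz fields (compare \cite{PR,LS,LP}), with \eqref{vbound} supplying compactness near $t=0$.

\begin{lemma}\label{L:limit}
Let $\nu_n\downarrow0$, let $\omega_n$ be continuous curves tending to $0$ locally uniformly, and let
\begin{equation}\label{approx}
X_n(t)=y+\int_0^t\nabla u^{\nu_n}(s,X_n(s))\,ds+\omega_n(t).
\end{equation}
Then a subsequence of $X_n$ converges locally uniformly to a path from $y$. In particular, there is a path from every point.
\end{lemma}

\begin{proof}
Set $Y_n=X_n-\omega_n$. By \eqref{vbound} and Gr\"onwall's lemma, $|\dot Y_n(t)|\le Ct^{-1/2}$ on bounded time intervals. Along a subsequence, $Y_n\to X$ locally uniformly and $\dot Y_n\rightharpoonup\dot X$ in $L^1_{\rm loc}$. For fixed $s>0$, uniform semiconcavity implies that every limit point of $\nabla u^{\nu_n}(s,X_n(s))$ belongs to $D^+u(s,X(s))$. Fatou's lemma then gives, for each $e$ in a countable dense subset of $\RR^d$,
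\[
e\cdot\dot X(s)\le\max\{e\cdot p:p\in D^+u(s,X(s))\}\qquad\text{for a.e.\ }s.
\]
Since the superdifferential is closed and convex, $X$ is a path. Finally, \eqref{approx} with $\omega_n=0$ is solvable, by \eqref{vbound} and Carath\'eodory's existence theorem.
\end{proof}

\begin{remark}
The same proof applies to paths for potentials converging in $\XX$, started at converging points. The set of pairs $(u_0,y)$ with a unique path is therefore Borel, and the path depends continuously on the pair within this set. This gives the measurability needed later.
\end{remark}

Assume now that $u_0$ is also locally H\"older continuous, with exponent $\theta\in(0,1)$. For fixed $\nu>0$, heat kernel estimates give $|D^2u^\nu(t,x)|\le Ct^{\theta/2-1}$ on bounded sets. Hence the equation
\[
dX=\nabla u^\nu(t,X)\,dt+\sqrt{2\kappa}\,dB_t,\qquad X(0)=y,
\]
has a unique solution $X^{\nu,\kappa}_t(y)$, where $B$ is a Brownian motion. By the solution of \eqref{CE} we always mean $\rho_t^{\nu,\kappa}=\int\operatorname{Law}(X_t^{\nu,\kappa}(y))\,dy$.

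\begin{proposition}\label{P:density}
Let $u_0\in\XX$ be locally H\"older continuous, and suppose that there is a unique path $X_t(y)$ from a.e.\ $y$. Then the pushforward $\rho_t$ of Lebesgue measure by $X_t$ is locally finite, and
\[
\lim_{\nu,\kappa\to0}\int\zeta\,d\rho_t^{\nu,\kappa}=\int\zeta\,d\rho_t\qquad\text{for all }t>0\text{ and }\zeta\in C_c(\RR^d).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:limit}, $X_t^{\nu,\kappa}(y)\to X_t(y)$ for a.e.\ $y$ and every Brownian trajectory. Applying Gr\"onwall's lemma backward in time with \eqref{vbound}, we get, for $\nu,\kappa\le1$,
\[
|y|\le C\big(1+|X_t^{\nu,\kappa}(y)|+\sup_{s\le t}|B_s|\big),\qquad|y|\le C(1+|X_t(y)|).
\]
The second bound shows that $\rho_t$ is locally finite. The first gives
\[
\EE|\zeta(X_t^{\nu,\kappa}(y))|\le C\,\PP\big(\sup_{s\le t}|B_s|\ge c|y|-C\big),
\]
which is integrable in $y$. We conclude by dominated convergence.
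\end{proof}

\section{A stable trap}\label{sec:trap}

We now exhibit an open set of potentials for which a whole ball collapses to a single point. It is essential that the topology involves no derivatives.

\begin{theorem}\label{T:trap}
There exist $\eps>0$ and a real function $w$ with $\hat w\in C_c^\infty(\RR^d\setminus\{0\})$ such that, for every $u_0$ in
\[
\UU=\{v\in\XX:[v-w]<2\eps\},
\]
all paths starting in $\overline B_1$ coincide at time $1$.
\end{theorem}

Let $e_0,\dots,e_d$ be the vertices of a regular simplex inscribed in the unit sphere. Then
\begin{equation}\label{simplex}
\sum_ie_i=0,\qquad e_i\cdot e_j=-\frac1d\quad(i\ne j),\qquad\max_ix\cdot e_i\ge\frac{|x|}d\quad(x\in\RR^d).
\end{equation}
For small $\delta>0$, set $\eta=\delta^2$ and let $K_i$ be the closed ball of radius $\eta$ about $e_i$. Fix a continuous function $w_1$ that vanishes outside $\bigcup_iK_i$, with $-\frac12\le w_1\le0$ and $w_1(e_i)=-\frac12$.

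\begin{lemma}\label{L:trap}
If $\delta$ is small enough, depending only on $d$, and $\|u_0-w_1\|\le\eta^2$, then all paths starting in $\overline B_\delta$ coincide at time $3$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$. Write $h=u_0-w_1$.

\emph{Step 1: the paths stay in $B_{2\delta}$.} Let $|x|\le2\delta$, $0<t\le3$, and $y\in Q(t,x)$. Suppose first that $y\notin\bigcup_iK_i$. Comparing $y$ with $x$ in \eqref{HL} gives
\[
\frac{|x-y|^2}{2t}\le h(x)-h(y)\le\eta^2(3+2|x-y|^2).
\]
In this case, therefore,
\begin{equation}\label{background}
|x-y|\le C\eta\sqrt t\qquad\text{and}\qquad u(t,x)\ge h(y)\ge-2\eta^2.
\end{equation}
Suppose instead that $y\in K_i$. Choose $j$ with $x\cdot e_j\ge|x|/d$. Since $u_0(e_j)\le u_0(y)+C\eta^2$, comparing $y$ with $e_j$ gives $|x-y|^2\le|x-e_j|^2+C\eta^2$. As $|y|^2\ge1-2\eta$, we obtain $x\cdot y\ge|x|/d-C\eta$. If $\delta\le|x|\le2\delta$ and $\delta$ is small, it follows that
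\[
x\cdot(x-y)\le|x|^2-\frac{|x|}d+C\delta^2\le0.
\]
By \eqref{superdiff}, any path thus satisfies $\frac d{dt}|X|\le C\eta t^{-1/2}$ while $\delta\le|X|\le2\delta$. A path starting in $\overline B_\delta$ therefore has $|X(t)|\le\delta+C\eta<2\delta$ for $t\le3$.

\emph{Step 2: only the wells contribute after time $2$.} On the cylinder $Z=[2,3]\times\overline B_{2\delta}$ we have
\[
u(t,x)\le u_0(e_0)+\tfrac14(1+2\delta)^2<-\tfrac18.
\]
By \eqref{background}, all minimizers lie in $\bigcup_iK_i$. Hence $u=\min_iu_i$ on $Z$, where
\begin{equation}\label{branches}
u_i(t,x)=\min_{y\in K_i}\Big\{u_0(y)+\frac{|x-y|^2}{2t}\Big\}=\frac1{2t}-\frac12-\frac{e_i\cdot x}t+r_i(t,x)
\end{equation}
and
\[
r_i(t,x)=\min_{y\in K_i}\Big\{u_0(y)+\frac12+\frac{|x|^2+|y|^2-1-2x\cdot(y-e_i)}{2t}\Big\}.
\]
The functions in the last minimum are $C\delta$-Lipschitz in $(t,x)\in Z$. So $r_i$ is $C\delta$-Lipschitz on $Z$, and also $|r_i|\le C\delta$.

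\emph{Step 3: every path reaches a point where all the $u_i$ agree.} Let $X$ be a path starting in $\overline B_\delta$, and set $\Delta_j(t)=(u_j-u)(t,X(t))$ for $t\in[2,3]$. These functions are nonnegative and Lipschitz, and $\Delta_j(2)\le C\delta$. Consider a time $t\in(2,3)$ at which they are all differentiable and \eqref{DI} holds, and put $I=\{i:\Delta_i(t)=0\}$. Then $\dot\Delta_i(t)=0$ for $i\in I$. The minimizers at $(t,X(t))$ lie in $\bigcup_{i\in I}K_i$, so \eqref{superdiff} gives
\[
\dot X(t)=-\frac{\bar e}t+O(\delta)\qquad\text{for some }\bar e\in\conv\{e_i:i\in I\}.
\]
There is $i\in I$ with $e_i\cdot\bar e\ge|\bar e|^2\ge0$. For $j\notin I$, \eqref{simplex} gives $e_j\cdot\bar e=-1/d$. By \eqref{branches},
\[
\dot\Delta_j=\dot\Delta_j-\dot\Delta_i=-\frac{(e_j-e_i)\cdot\dot X}t+O(\delta)=\frac{(e_j-e_i)\cdot\bar e}{t^2}+O(\delta)\le-\frac1{10d}.
\]
So $\dot\Delta_j\le-1/(10d)$ a.e.\ on $\{\Delta_j>0\}$. If $C\delta<1/(10d)$, then $\Delta_j(3)=0$ for every $j$.

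\emph{Step 4: there is only one such point.} Let $x,x'\in\overline B_{2\delta}$ be the positions of two paths at time $3$. By Step 3, the number $c=u_i(3,x)-u_i(3,x')$ does not depend on $i$. By \eqref{branches},
\[
e_i\cdot(x-x')=-3c+O(\delta|x-x'|)\qquad\text{for all }i.
\]
Summing over $i$ gives $c=O(\delta|x-x'|)$. Then \eqref{simplex} yields $|x-x'|\le C\delta|x-x'|$, and $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trap}]
Let $\mathcal T$ be the set of $u_0\in\XX$ for which all paths from $\overline B_1$ coincide at time $1$. The map $v\mapsto3\delta^{-2}v(\delta\,\cdot)$ is an isomorphism of $\XX$. Hence Lemma \ref{L:trap} and \eqref{scaling} show that $\mathcal T$ has nonempty interior. By \eqref{galileo}, $\mathcal T$ is invariant under the addition of affine functions.

It remains to note that the real functions with Fourier transform in $C_c^\infty(\RR^d\setminus\{0\})$ are dense in $\XX$. Indeed, $C_c^\infty$ is dense in $\XX$. If $v\in C_c^\infty$, then cutting off $\hat v$ radially near $0$ and infinity changes $\hat v$ little in $L^1$, and so changes $v$ little in the uniform norm.
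\end{proof}

\section{Gaussian potentials}\label{sec:gauss}

Fix $H\in(0,2)$ and $\Lambda\ge1$, and let $f$ be an even measurable function with
\begin{equation}\label{upper}
0\le f(k)\le f_*(k):=\Lambda|k|^{-d-2H}\qquad\text{for all }k\ne0.
\end{equation}

\begin{definition}
A \emph{Gaussian potential} with spectral density $f$ is a centered Gaussian element $u_0$ of $\XX$ such that, for every $\zeta\in C_c^\infty(\RR^d)$ orthogonal to the affine functions,
\[
\EE\Big(\int u_0\zeta\Big)^2=\int\Big|\int e^{ik\cdot x}\zeta(x)\,dx\Big|^2f(k)\,dk.
\]
\end{definition}

This determines the law of $u_0$ modulo affine functions, which by \eqref{galileo} is all that matters below. That law is translation invariant. The main theorems also assume that, for some $k_0\ge0$,
\begin{equation}\label{lower}
f(k)\ge\Lambda^{-1}|k|^{-d-2H}\qquad\text{for }|k|>k_0.
\end{equation}
Examples are fractional Brownian fields $(H<1)$, the self-similar potentials of \cite{VDFN,BV}, and stationary fields obtained from these by an infrared cutoff.

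We write $S_Lv=L^Hv(\cdot/L)$. The field $S_Lu_0$ has spectral density $L^{d+2H}f(Lk)$. It therefore satisfies \eqref{upper} and \eqref{lower} with the same $\Lambda$, and with $k_0/L$ in place of $k_0$. Unless stated otherwise, constants in this section depend only on $d$, $H$, and $\Lambda$.

\subsection{Basic estimates}

We use three classical facts \cite{Bog} about a centered Gaussian element $V$ of a separable Banach space with norm $|\cdot|$. Let $r>0$.
\begin{enumerate}[(G1)]
\item (Anderson) If $V'$ is centered Gaussian and independent of $V$, then $\PP(|V|<r)\ge\PP(|V+V'|<r)$.
\item (Fernique) $\EE e^{c|V|^2}<\infty$ for some $c>0$. Moreover, $\PP(|V|<r)>0$.
\item If $h$ has Cameron--Martin norm $\|h\|_V$, then $\PP(|V-h|<r)\ge e^{-\|h\|_V^2/2}\,\PP(|V|<r)$.
\end{enumerate}

Let $(g_i)_{i\in\ZZ}$ be independent centered stationary Gaussian fields, where $g_i$ has spectral density $f\mathbf 1_{\{2^i\le|k|<2^{i+1}\}}$. They have smooth sample paths. Put
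\[
\tilde g_i=S_{2^i}g_i,\qquad\xi_i=\sup_x\frac{|\tilde g_i(x)|+|\nabla\tilde g_i(x)|+|D^2\tilde g_i(x)|}{(1+|x|)^{H/2}}.
\]

\begin{lemma}\label{L:blocks}
The variables $\xi_i$ are independent and $\EE e^{\xi_i}\le C$. With $\gamma=\min(H/2,2-H)$,
\begin{equation}\label{blockbound}
[S_{2^j}g_i]\le C2^{-\gamma|i-j|}\xi_i\qquad\text{for all }i,j\in\ZZ.
\end{equation}
A Gaussian potential with density $f$ exists. It is almost surely locally H\"older continuous, and it has the law of $\sum_ig_i$ modulo affine functions.
\end{lemma}

\begin{proof}
The density of $\tilde g_i$ is at most $f_*\mathbf 1_{\{1\le|k|<2\}}$. By (G1), it suffices to bound $\xi_i$ when there is equality. In that case the $C^2$ norms of $\tilde g_i$ on unit cubes are identically distributed and have moments of all orders. By the Borel--Cantelli lemma they are $o(|x|^{H/2})$ at infinity, and (G2) applies.

Let $\lambda=2^{i-j}$, so that $S_{2^j}g_i=\lambda^{-H}\tilde g_i(\lambda\,\cdot)$. If $\lambda\ge1$, this function has norm at most $C\lambda^{-H/2}\xi_i$. If $\lambda<1$, we use
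\[
|\tilde g_i(z)-\tilde g_i(0)-\nabla\tilde g_i(0)\cdot z|\le C\xi_i|z|^2,
\]
which follows from Taylor's formula for $|z|\le1$ and from $H/2<1$ for $|z|>1$. It gives $[S_{2^j}g_i]\le C\lambda^{2-H}\xi_i$. This proves \eqref{blockbound}.

Almost surely $\xi_i=O(1+|i|)$. Subtract from $g_i$ its first order Taylor polynomial at $0$ when $i<0$. By the same bounds, the resulting series converges in $\XX$, and in $C^\theta_{\rm loc}$ for $\theta<H/2$. Its sum has the required covariance.
\end{proof}

From now on, $w$, $\eps$, and $\UU$ are those of Theorem \ref{T:trap}.

\begin{lemma}\label{L:gauss}
Let $V$ be a Gaussian potential whose density $f$ satisfies \eqref{upper}. Then
\begin{equation}\label{tail}
\PP([V]\ge r)\le Ce^{-cr^2}\qquad\text{for }r>0.
\end{equation}
If also $f(k)\ge\Lambda^{-1}|k|^{-d-2H}$ on $\supp\hat w$, then
\begin{equation}\label{smallball}
\PP([\sigma V-w]<\eps)\ge c\,e^{-C/\sigma^2}\qquad\text{for }0<\sigma\le1.
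\end{equation}
\end{lemma}

\begin{proof}
We work in the quotient of $\XX$ by the affine functions. Adding to $V$ an independent potential with density $f_*-f$ gives a potential with density $f_*$. By (G1) and (G2), we obtain \eqref{tail} and also $\PP([V]<\eps)\ge c$. The Cauchy--Schwarz inequality gives $\|w\|_V^2\le\int|\hat w|^2/f\le C$. Now apply (G3) with $h=w/\sigma$ and $r=\eps/\sigma\ge\eps$.
\end{proof}

\subsection{Traps at many scales}

Call the scale $j\in\ZZ$ \emph{good} if $S_{2^j}u_0\in\UU$. By Theorem \ref{T:trap} and \eqref{scaling},
\begin{equation}\label{good}
\text{if $j$ is good, all paths from $\overline B_{2^{-j}}$ coincide for }t\ge2^{-j(2-H)}.
\end{equation}

\begin{proposition}\label{P:scales}
Assume \eqref{upper} and \eqref{lower}. There is $\alpha>0$ such that, for every $N\ge1$ and every integer $j_1$ with $2^{j_1}\operatorname{dist}(0,\supp\hat w)>k_0$,
\[
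\PP\big(\text{no scale in }[j_1,j_1+N)\text{ is good}\big)\le C2^{-\alpha N}.
\]
\end{proposition}

\begin{proof}
Let $m$ be a large integer, fixed below, with $\supp\hat w\subset\{2^{-m}\le|k|<2^{m+1}\}$. Define
\[
V_j=\sum_{|i-j|\le m}S_{2^j}g_i,\qquad R_j=C\sum_{|i-j|>m}2^{-\gamma|i-j|}\xi_i,
\]
where $C$ is the constant in \eqref{blockbound}. Then $[S_{2^j}u_0-V_j]\le R_j$. So $j$ is good whenever $[V_j-w]<\eps$ and $R_j<\eps$.

Choose a set $J$ of $n=\lfloor N/(2m+1)\rfloor$ integers in $[j_1,j_1+N)$, spaced $2m+1$ apart. The fields $(V_j)_{j\in J}$ are independent, because they involve disjoint sets of blocks. By \eqref{smallball} with $\sigma=1$, each event $\{[V_j-w]<\eps\}$ has probability at least some $p>0$, and $p$ does not depend on $m$. By Chernoff's bound, at least $pn/2$ of these events occur, except with probability $e^{-pn/8}$.

Next write $\sum_{j\in J}R_j=\sum_ia_i\xi_i$, and put $a=C\sum_{|l|>m}2^{-\gamma|l|}$. Then $0\le a_i\le a$ and $\sum_ia_i=na$. Independence and Jensen's inequality give
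\[
\EE\exp\Big(\frac1a\sum_ia_i\xi_i\Big)\le\prod_i\big(\EE e^{\xi_i}\big)^{a_i/a}\le e^{C_1n},
\]
with $C_1$ independent of $m$. Hence
\[
\PP\Big(\sum_{j\in J}R_j\ge\frac{\eps pn}2\Big)\le\exp\Big(C_1n-\frac{\eps pn}{2a}\Big)\le e^{-n},
\]
once $m$ is fixed so that $a$ is small enough.

Outside the two exceptional events, at least $pn/2$ indices $j\in J$ satisfy $[V_j-w]<\eps$, and they cannot all have $R_j\ge\eps$. One of them is therefore good.
\end{proof}

\subsection{The Lagrangian map and the density}

For $t>0$, let $O_t$ be the set of points with a neighborhood all of whose paths coincide at time $t$. This set is open, and it increases with $t$ by \eqref{sticky}.

\begin{theorem}\label{T:main}
Let $d\ge1$ and $0<H<2$, and let $u_0$ be a Gaussian potential satisfying \eqref{upper} and \eqref{lower}. With $\alpha$ as in Proposition \ref{P:scales}, the following hold almost surely.
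\begin{enumerate}[(i)]
\item There is a unique path $X_t(y)$ from every $y$ outside a set of Hausdorff dimension at most $d-\alpha$.
\item For every $t>0$, the closed set $\RR^d\setminus O_t$ has Hausdorff dimension at most $d-\alpha$. All paths from one component of $O_t$ coincide at time $t$.
\item For every $t>0$, the pushforward $\rho_t$ of Lebesgue measure by $X_t$ is locally finite and purely atomic. As $\nu,\kappa\to0$, $\rho_t^{\nu,\kappa}$ converges to $\rho_t$ against continuous compactly supported functions.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\alpha<d$. Fix $t>0$, and choose $j_1$ as in Proposition \ref{P:scales} with $2^{-j_1(2-H)}\le t$. Let $N>j_1$. If some scale in $[j_1,N)$ is good, then $B_{2^{-N}}\subset O_t$ by \eqref{good}. By translation invariance, any given open ball of radius $2^{-N}$ is therefore contained in $O_t$, except on an event of probability at most $C_t2^{-\alpha N}$. Here $C_t$ also depends on $t$ and $k_0$.

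Cover $B_R$ by $C_R2^{dN}$ such balls. The expected number of exceptional balls is at most $C_{t,R}2^{(d-\alpha)N}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely their number is at most $N^22^{(d-\alpha)N}$ for large $N$. Hence $B_R\setminus O_t$ has dimension at most $d-\alpha$. We apply this with $R$ and $1/t$ ranging over the positive integers. Since $O_t$ increases with $t$, the dimension bound in (ii) holds for all $t>0$ at once. The common position at time $t$ is locally constant on $O_t$, and so is constant on each component. This proves (ii).

If $y\in\bigcap_lO_{1/l}$, any two paths from $y$ agree at all the times $1/l$, hence at all times. Together with Lemma \ref{L:limit}, this gives (i).

Finally, $O_t$ has full measure and countably many components, so $\rho_t$ is purely atomic. The rest of (iii) is Proposition \ref{P:density}.
\end{proof}

\begin{remark}
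The map $X_t$ is not constant, so the complement of $O_t$ disconnects $\RR^d$. Its dimension therefore lies between $d-1$ and $d-\alpha$.
\end{remark}

\subsection{The mass of a cluster}

The proof above also shows that, almost surely, the path from the origin is unique. Let
\[
M_t=|\{y:X_t(y)=X_t(0)\}|
\]
be the mass of the cluster that contains this particle. By translation invariance, $\PP(M_t\in A)$ is the mean proportion of matter lying in clusters with mass in $A$.

\begin{theorem}\label{T:mass}
Assume \eqref{upper} and \eqref{lower} with $k_0=0$, and set $m_t=t^{d/(2-H)}$. Then, for all $t>0$,
\begin{align}
&\PP(M_t\le s\,m_t)\le Cs^{\alpha/d}&&\text{for }0<s\le1,\label{small}\\
&c\exp\big(-Cs^{(4-2H)/d}\big)\le\PP(M_t\ge s\,m_t)\le C\exp\big(-cs^{(4-2H)/d}\big)&&\text{for }s\ge1.\label{large}
\end{align}
Moreover, almost surely, for every bounded set there is a time after which all paths from that set coincide.
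\end{theorem}

\begin{proof}
The hypotheses are invariant under $S_L$. By \eqref{scaling} with $L=t^{-1/(2-H)}$, we may take $t=1$.

If some scale in $[0,N)$ is good, then $M_1\ge|B_1|2^{-dN}$ by \eqref{good}. So Proposition \ref{P:scales} gives \eqref{small}. Applied with $j_1=-l-N$ and $N\to\infty$, it also shows that almost surely, for every $l$, some scale below $-l$ is good. With \eqref{good}, this proves the last assertion.

For $R>0$, the paths of the potential
\[
v_R=R^{-2}u_0(R\,\cdot)=\sigma S_{1/R}u_0,\qquad\sigma=R^{H-2},
\]
are the curves $X(t)/R$, where $X$ is a path for $u_0$. If $v_R\in\UU$, then $M_1\ge|B_R|$. For $R\ge1$, \eqref{smallball} thus yields
\[
\PP(M_1\ge|B_R|)\ge c\exp(-CR^{4-2H}),
\]
which gives the lower bound in \eqref{large}.

For the upper bound, use the last statement of Lemma \ref{L:velocity} and Gr\"onwall's lemma to choose $\eps_1>0$ with the following property: for a potential of norm less than $\eps_1$, every path from $y$ satisfies $|X(1)-y|\le(1+|y|)/8$. For such a potential, $|X(1)|\le1/8$ if $y=0$, while $|X(1)|\ge5/16$ if $|y|\ge1/2$. By \eqref{galileo}, the inequality $[v_R]<\eps_1$ therefore implies $M_1\le|B_{R/2}|$. Now \eqref{tail} gives
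\[
\PP(M_1\ge|B_R|)\le\PP\big([S_{1/R}u_0]\ge\eps_1/\sigma\big)\le C\exp(-cR^{4-2H}).\qedhere
\]
\end{proof}

\section{Cantor parts for regular potentials}\label{sec:cantor}

In this section $d\ge2$ and $\nabla u_0$ is Lipschitz. Paths are then unique, and $\rho_t$ is the inviscid limit of the density by Proposition \ref{P:density}. Call a measure \emph{rectifiable} if it is a sum $\sum_{k=0}^d\mu_k$, where $\mu_k\ll\mathcal H^k$ is carried by a countably $k$-rectifiable set.

In one dimension, particles that focus are absorbed at once into point masses. In higher dimensions they may land on a wall or a filament. The velocity along it is then set by the matter that arrives later, and we can choose this velocity so that the fine structure is preserved.

\subsection{A smooth example}

\begin{theorem}\label{T:smooth}
For every $d\ge2$ and $T>1$ there is $u_0\in C_c^\infty(\RR^d)$ with the following property. For every $t\in[1,T]$, $\rho_t$ dominates a nonzero measure that has no atoms and is carried by a compact set of zero $\mathcal H^1$ measure. In particular, $\rho_t$ is not rectifiable for any $t\in[1,T]$.
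\end{theorem}

\begin{proof}
Let $\Gamma\subset[-\frac12,\frac12]$ be a compact nowhere dense set of positive measure. Take $g\in C^\infty(\RR)$ such that $g''\ge0$ vanishes exactly on $\Gamma$ and equals $1$ outside $[-1,1]$. Then $g'$ is an increasing bijection of $\RR$, and $|g'(\Gamma)|=0$. Take $\Theta\in C^\infty(\RR)$ with $\Theta=0$ on $(-\infty,1]$, $\Theta''>0$ on $(1,\infty)$, and $\Theta'\to\infty$. For $y=(y_1,z)\in\RR\times\RR^{d-1}$, set
\[
q(y)=y_1^2+\tfrac12|z|^2,\qquad v(y)=g(y_1)-\tfrac12|y|^2+\Theta(q(y)).
\]
Since $|y|^2/2=q-y_1^2/2$, we have, for $x=(\xi,0)$,
\begin{equation}\label{split}
tv(y)+\frac{|x-y|^2}2=\frac{\xi^2}2+\Big\{tg(y_1)+\frac{t-1}2y_1^2-\xi y_1\Big\}+\big\{t\Theta(q)-(t-1)q\big\}.
\end{equation}
For $t\ge1$, the first brace has a unique minimizer $y_1=p(t,\xi)$, determined by
\begin{equation}\label{pdef}
\xi=tg'(p)+(t-1)p.
\end{equation}
The function $p$ is continuous for $t\ge1$ and smooth for $t>1$. The second brace is minimal at a single value $q>1$ if $t>1$, and at all $q\le1$ if $t=1$. On the bounded set
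\[
\Omega=\{(t,\xi):1\le t\le T,\ |p(t,\xi)|<1\},
\]
both braces can be minimized at the same time, and the minimizers $y$ stay in a bounded set.

Let $u_0=\chi(\cdot/R)v$, where $\chi\in C_c^\infty$ is radial, $0\le\chi\le1$, and $\chi=1$ on $B_1$. Then $u_0=v$ on $B_R$ and $u_0\ge\min(v,0)$ everywhere. If $R$ is large, it follows that $Q(t,(\xi,0))$ is exactly the set of minimizers of \eqref{split}, for all $(t,\xi)\in\Omega$.

Let $E=\{y:y_1\in\Gamma,\ q(y)\le1\}$, a set of positive measure. Each $y\in E$ belongs to $Q(1,(g'(y_1),0))$, so $X_1(y)=(g'(y_1),0)$. As $u_0$ is invariant under orthogonal maps of $z$, the path then stays on the axis: $X_t(y)=(\xi(t),0)$. While $(t,\xi(t))\in\Omega$ and $t>1$, \eqref{superdiff} gives
\begin{equation}\label{axis}
\dot\xi=\frac{\xi-p(t,\xi)}t.
\end{equation}
Differentiating \eqref{pdef} along this curve, we find
\[
\frac{dp}{dt}=-\frac{2p}{t\,(tg''(p)+t-1)}.
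\]
So $|p|$ does not increase, and the curve remains in $\Omega$ up to time $T$.

Let $Z_t:g'(\Gamma)\to\RR$ be the map $\xi(1)\mapsto\xi(t)$. It is Lipschitz by \eqref{sticky}, so its image is a compact null set. It is also injective. Indeed, the right-hand side of \eqref{axis} is smooth for $t>1$, so two solutions that agree at time $t$ agree on $(1,t]$, and by continuity at time $1$.

The measure $\rho_t$ dominates the pushforward of Lebesgue measure on $E$ by $y\mapsto(Z_t(g'(y_1)),0)$. This pushforward has no atoms, since $Z_t\circ g'$ is injective, and it is carried by a compact set of zero length. On such a set a rectifiable measure is purely atomic.
\end{proof}

\subsection{Arbitrary measures on a wall}

With a Lipschitz initial velocity, the motion along a wall can be stopped completely.

\begin{theorem}\label{T:universal}
Let $d\ge2$, and let $\mu$ be a finite compactly supported measure on $\RR^{d-1}$. There is a potential $u_0$, with $\nabla u_0$ bounded and Lipschitz, such that
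\[
\rho_t\ge\mu\otimes\delta_0\qquad\text{for all }t\ge2.
\]
\end{theorem}

We first choose the trace $\psi$ of the solution on the wall. We then recover $u_0$ by a backward Hopf--Lax formula, whose $C^{1,1}$ regularity is of the kind found by Lasry and Lions \cite{LL}.

\begin{proof}
We write $y=(y',y_d)$, and use $\xi$ for points of $\RR^{d-1}$. We may assume that $\mu\ne0$.

\emph{Step 1: a contraction.} By Brenier's theorem \cite{Br}, $\mu$ is the pushforward of Lebesgue measure on a ball $B$ by the gradient of a Lipschitz convex function $\Phi$. The function $V(\xi)=\sup_{\eta\in B}(\xi\cdot\eta-\Phi(\eta))$ is convex, has some Lipschitz constant $L$, and satisfies $|\del V(E)|\ge\mu(E)$ for compact $E$. Let $P=(I+\del V)^{-1}$. The map $I-P$ is $1$-Lipschitz and sends $P^{-1}(E)$ onto $\del V(E)$. Therefore
\begin{equation}\label{prox}
|P^{-1}(E)|\ge\mu(E).
\end{equation}
The Moreau envelopes
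\[
V_\sigma(\xi)=\min_\eta\Big\{V(\eta)+\frac{|\xi-\eta|^2}{2\sigma}\Big\},\qquad V_0=V,
\]
are jointly convex and Lipschitz in $(\sigma,\xi)\in[0,1]\times\RR^{d-1}$. For $\sigma>0$ they satisfy
\begin{equation}\label{moreau}
\nabla V_\sigma\big(Py'+\sigma(y'-Py')\big)=y'-Py'.
\end{equation}

\emph{Step 2: the trace.} Let $\sigma(t)$ be smooth and nonincreasing, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. Let $\chi\in C_c^\infty(B_2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_1$. For large $R$ and $A\ge1$, define
\[
\psi(t,\xi)=\sigma'(t)\chi(\xi/R)V_{\sigma(t)}(\xi)-\frac At\big(t-\tfrac12\big)_+^2,\qquad F(t,\xi)=\frac{|\xi|^2}2-t\psi(t,\xi).
\]
Thus $F=|\xi|^2/2+A(t-\frac12)_+^2+\omega V_{\sigma(t)}$, where $\omega=-t\sigma'(t)\chi(\xi/R)\ge0$. On $\supp\omega$ we have $|V_\sigma|\le CR$, and each derivative of $\omega$ in $\xi$ gains a factor $1/R$. By the joint convexity and Lipschitz continuity of $V_\sigma$, the distributional second derivative of $\omega V_{\sigma(t)}$ in a direction $(\tau,\zeta)$ is at least
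\[
-C\tau^2-C\Big(|\tau|+\frac{|\zeta|}R\Big)(|\tau|+|\zeta|)-CR\Big(|\tau|+\frac{|\zeta|}R\Big)^2\ge-C'R\tau^2-\frac{C'}R|\zeta|^2.
\]
Fix $R\ge2C'$ so large that $P^{-1}(\supp\mu)\subset B_{R-L}$. For large $A$, the function $F$ is then convex for $t>0$ and uniformly convex for $t\ge\frac12$. The time derivative of $A(t-\frac12)_+^2/t$ is nonnegative, and is at least $3A/4$ on $[1,2]$. After increasing $A$, we therefore also have
\begin{equation}\label{sub}
\del_t\psi+\tfrac12|\nabla\psi|^2\le0\qquad\text{a.e.}
\end{equation}

\emph{Step 3: the initial potential.} Define
\begin{equation}\label{backward}
u_0(y)=\sup_{t>0,\ \xi}\Big\{\psi(t,\xi)-\frac{|\xi-y'|^2+y_d^2}{2t}\Big\}.
\end{equation}
In the variables $(s,q)=(1/t,\xi/t)$, the expression in braces is
\[
q\cdot y'-\frac{s|y|^2}2-sF\Big(\frac1s,\frac qs\Big).
\]
It is concave, because the perspective of a convex function is convex. So each of its critical points is a global maximum. It is uniformly concave on compact convex subsets of $\{0<s\le2\}$, because the perspective $(1+|q|^2)/s$ of $t^2+|\xi|^2$ has a positive definite Hessian.

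For $y$ in a bounded set, the supremum can be restricted to one such compact set. There the maximizer $(t,\xi)$ is unique and Lipschitz in $y$. Hence $\nabla u_0(y)=(\xi-y',-y_d)/t$ is locally Lipschitz.

Put $t_*(y_d)=(\frac14+y_d^2/2A)^{1/2}$. If $(t_*,y')\notin[1,2]\times\overline B_{2R}$, this point is critical in \eqref{backward}, and
\[
u_0(y)=A-\sqrt{A^2+2Ay_d^2}.
\]
This applies to all $y$ outside a compact set, so $\nabla u_0$ is bounded and Lipschitz. It also applies whenever $|y_d|\le1$, since then $t_*<1$.

We claim that
\begin{equation}\label{trace}
u(t,(\xi,0))=\psi(t,\xi).
\end{equation}
The inequality $\ge$ is immediate from \eqref{backward}. Conversely, let $(t,\xi)$ be a point where $\psi$ is differentiable and \eqref{sub} holds, and set
\[
y'=\xi-t\nabla\psi(t,\xi),\qquad y_d=t\big(-2\del_t\psi-|\nabla\psi|^2\big)^{1/2}(t,\xi).
\]
Then $(t,\xi)$ is a critical point in \eqref{backward}, hence a maximizer. Using this $y$ in \eqref{HL} gives the inequality $\le$. Such points are dense, so \eqref{trace} follows by continuity.

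\emph{Step 4: the paths.} Let $|y_d|\le1$ and $|y'|<R-L$. By Step 3, $y\in Q(t_*,(y',0))$. So the path from $y$ reaches $(y',0)$ at the time $t_*<1$. Since $u_0$ is even in $y_d$, it then stays on the hyperplane: $X_t(y)=(\xi(t),0)$. By \eqref{trace},
\[
\dot\xi\in D^+\psi(t,\xi),\qquad\xi(t_*)=y'.
\]
This inclusion has at most one solution, because $\psi(t,\cdot)$ is semiconcave. The curve $\xi(t)=Py'+\sigma(t)(y'-Py')$ stays in $B_R$, and it is a solution by \eqref{moreau}. Hence $X_t(y)=(Py',0)$ for all $t\ge2$. For compact $E\subset\supp\mu$ and $t\ge2$, \eqref{prox} now gives
\[
\rho_t(E\times\{0\})\ge2|P^{-1}(E)|\ge\mu(E).\qedhere
\]
\end{proof}

\begin{remark}
Taking for $\mu$ a self-similar measure, we see that mass of any prescribed dimension in $(0,d-1)$ can persist for all $t\ge2$.
\end{remark}

\end{document}
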